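\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\bd}{\partial}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\br}{\operatorname{br}}

\begin{document}

\title{Classification of knots of any genus which admit a $(1,1)$-decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{57K10}
\keywords{$(1,1)$-knots, Seifert genus, tunnel number one knots.}

\begin{abstract}
For every $g$ we list the $(1,1)$-knots of genus $g$ and describe their minimal genus Seifert surfaces. The $(1,1)$-decompositions of these knots correspond to closed walks of $2g$ steps along the rational rays of the plane, with a turning angle at each corner. We deduce that for every $g\geq 2$ there are infinitely many tunnel number one knots of genus $g$ which have no $(1,1)$-decomposition.
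\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

A $(1,1)$-decomposition of a knot $K\subset S^3$ is a Heegaard torus which cuts $K$ into two arcs, each boundary parallel in its solid torus. A knot which has one is called a $(1,1)$-knot. Torus knots, 2-bridge knots and tunnel number one satellite knots \cite{MS,Eu} are examples, and every $(1,1)$-knot has tunnel number at most one. The $(1,1)$-knots of genus one were found by Goda and Teragaito \cite{GT} and Matsuda \cite{Ma}, and Scharlemann \cite{Sc} proved that there are no other tunnel number one knots of genus one. Ram\'irez-Losada and Valdez-S\'anchez \cite{RV} treated crosscap number two. Eudave-Mu\~noz, Manjarrez-Guti\'errez and Ram\'irez-Losada \cite{EMR} then showed that a genus two $(1,1)$-knot is a torus knot, a satellite, or a vertical banding of two simpler knots. They also expected that some tunnel number one knots of genus two are not $(1,1)$-knots. In higher genus, the genera of the satellite and torti-rational knots are computed in \cite{HM,EMRR}, and the genus of any single $(1,1)$-knot can be read from its knot Floer homology \cite{GMM,OS}. We know of no list of the $(1,1)$-knots of a given genus $g\geq3$.

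Here we give such a list for all $g$. A \emph{radial code} is a closed walk in $\Z^2$, based at the origin, which moves only along lines through the origin and carries a nonzero turning angle at each corner (Definition \ref{code}). We prove that the $(1,1)$-decompositions of knots of genus $g$ are in one to one correspondence with the radial codes of length $2g$, taken up to sign. Torus knots and satellites need no separate treatment, and every knot on the list has genus exactly $g$. We also show that each minimal genus Seifert surface is built from $2g$ saddles which follow the code.

As an application we confirm the expectation of \cite{EMR}, in every genus $g\geq2$: infinitely many tunnel number one knots of genus $g$ are not $(1,1)$-knots. So Scharlemann's theorem extends to no higher genus. Tunnel number one knots which are not $(1,1)$ have been known since \cite{MSY}, but to our knowledge none of genus two. Our list has no repetitions as a list of decompositions; we do not determine when two different decompositions belong to the same knot. Nor do we classify all tunnel number one knots of genus two.

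As in \cite{RV,EMR}, we put a Seifert surface in Morse position with respect to the level tori. Following the idea of Hatcher and Thurston \cite{HT}, we record its level curves as a path in a graph. Paths in a multipunctured plane were used to parameterize $(1,1)$-knots by Fr\'ias \cite{Fr}; see \cite{CK} for an earlier parameterization. The new observation is that homology forces the path of a Seifert surface to be radial, so that it lies in a tree. The application also uses the theory of tunnels of Cho and McCullough \cite{CM1,CM2}.

Section \ref{sec2} attaches a radial code to each $(1,1)$-decomposition, and Section \ref{sec3} bounds the genus from below by means of the code. The classification is in Section \ref{sec4}, Theorems \ref{main} and \ref{surfaces}. The knots which are not $(1,1)$ are constructed in Section \ref{sec5}, Theorem \ref{not11}.

\section{$(1,1)$-decompositions and radial codes}\label{sec2}

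Let $T=\R^2/\Z^2$ and write $S^3=W_0\cup (T\times I)\cup W_1$, where $W_0$ and $W_1$ are solid tori with meridians $\mu=(1,0)$ and $\lambda=(0,1)$. Let $h:T\times I\to I$ be the projection and $S_r=h^{-1}(r)$. A knot $K$ with a $(1,1)$-decomposition can be placed so that it meets $T\times I$ in two monotone arcs and each $W_i$ in a trivial arc. The last condition means that $K\cap W_i$ and some arc of $S_i$ together bound a disk in $W_i$. We call this disk a \emph{cancelling disk} and the arc of $S_i$ a \emph{shadow}. Two decompositions are \emph{equivalent} if an orientation preserving homeomorphism of $S^3$ takes one knot to the other and preserves each side of $S_{1/2}$.

After translating the levels, one of the monotone arcs is $\{x\}\times I$, where $x=0\in T$. The other meets $S_r$ in a point $y=y(r)$, and we lift $y(r)$ to a path
\[ z:I\to\R^2-\Z^2 .\]
Let $O$ be the origin of $\R^2$. A \emph{primitive segment} joins two lattice points and contains no others. It is \emph{radial} if it lies on a line through $O$.

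\begin{definition}\label{code}
A \emph{radial code} $\omega$ of length $n$ consists of lattice points $P_0,\dots,P_n$ and nonzero real numbers $\theta_1,\dots,\theta_{n-1}$ such that:
\begin{enumerate}
\item $P_0=P_n=O$, and each $P_{i-1}P_i$ is a radial primitive segment;
\item rotation through $\theta_i$ takes the direction of $P_{i-1}-P_i$ to that of $P_{i+1}-P_i$;
\item if $n>0$, the first segment is not horizontal and the last is not vertical.
\end{enumerate}
The code $-\omega$ has points $-P_i$ and the same angles.
\end{definition}

Each segment is crossed outwards as many times as inwards, so $n$ is even.

A code defines a knot $K(\omega)$ with a $(1,1)$-decomposition. Let $z$ run along the successive segments, starting and stopping very near $O$, and avoiding each $P_i$, $0<i<n$, by following a small circle around it through the angle $\theta_i$. If $n=0$, let $z$ be a constant near $O$. In $S_0$ and $S_1$ the points $x$ and $y$ are joined by short straight segments, and we close up the two monotone arcs by pushing these segments into $W_0$ and $W_1$.

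Let $X$ be the plane with every lattice point blown up to its circle of directions, and let $\widetilde X$ be the universal cover of $X$. The boundary lines of $\widetilde X$ will be called \emph{vertices}. Let $\cT$ be the graph on these vertices whose edges are the lifts of the radial primitive segments.

\begin{lemma}\label{tree}
The graph $\cT$ is a tree.
\end{lemma}

\begin{proof}
Take a round disk centred at $O$ with no lattice point on its boundary. The radial primitive segments in the disk form a finite tree which contains all its lattice points. Hence the blown up disk deformation retracts to the graph formed by these segments and the boundary circles. Every path and every homotopy in $X$ lies in such a disk. Thus any path between boundary circles is homotopic into one of these graphs, so $\cT$ is connected. A reduced loop in $\cT$ would give a reduced loop in one of these graphs which is null-homotopic there, and this is impossible.
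\end{proof}

Distinct edges at a vertex end at distinct points of the corresponding boundary line, and the signed distance between these points is an angle. So a reduced path in $\cT$, up to deck transformations, is the same as a chain of radial primitive segments with nonzero angles as in Definition \ref{code}(2).

Fix a lift $\tilde z$ of $z$ to $\widetilde X$. By an \emph{arc} in $S_r$ we mean an embedded arc $\alpha$ oriented from $x$ to $y$. Run backwards, it lifts to a path from $\tilde z(r)$ to a vertex $v(\alpha)$. Let $P(\alpha)$ be the lattice point below $v(\alpha)$, so that $z(r)-P(\alpha)$ is the displacement vector of $\alpha$. The vertex does not change when $\alpha$ is deformed continuously, even if $y$ moves, provided $\tilde z$ moves with it.

\begin{lemma}\label{arcs}
Let $c$ be an oriented simple closed curve in $S_r-K$, with class $[c]\in\Z^2$.
\begin{enumerate}
\item The map $v$ is a bijection from the isotopy classes of arcs to the vertices.
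\item If $[c]\neq0$, the arcs which can be isotoped off $c$ correspond to the vertices in one component of the preimage of a blown up lattice line parallel to $[c]$.
\item Let $\alpha'$ be an oriented band sum of $c$ with an arc $\alpha$ disjoint from $c$. If $[c]=0$, then $v(\alpha')=v(\alpha)$. Otherwise $v(\alpha)$ is joined to $v(\alpha')$ by a lift of the primitive segment from $P(\alpha)$ to $P(\alpha)-[c]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By shrinking, the space of embedded arcs in $T$ which start at $x$ is homotopy equivalent to the circle of directions at $x$. Taking the other endpoint fibres this space over $T-\{x\}$. The homotopy exact sequence identifies the components of the fibre with the cosets of the peripheral subgroup of $\pi_1(T-\{x\})$, that is, with the vertices.

(2) Straighten $c$ by an isotopy of $T$ which fixes $x$. The argument of (1), applied to the annulus $T-c$, identifies the arcs in this annulus with the vertices in one component of its preimage. That component covers a blown up strip, which contains exactly one lattice line parallel to $c$ and deformation retracts to it.

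(3) Slide the foot of the band along $\alpha$ to $x$. Then $\alpha'$ is seen to be homotopic, in the blown up torus, to a simple loop based at $x$ followed by $\alpha$, and this loop has class $[c]$. A simple loop based at $x$ either bounds a disk or is isotopic, fixing $x$, to a closed geodesic. The conclusion follows by lifting the loop.
\end{proof}

The next lemma is well known (compare \cite{Sa}); we include the short proof. Let $k$ be a trivial arc in a solid torus $W$, and let $D$ be a meridian disk which misses a cancelling disk. Cutting $W$ along $D$ gives a ball in which $k$ is trivial.

\begin{lemma}\label{shadow}
For an arc $\alpha\subset\bd W$ joining the ends of $k$, the following are equivalent:
\begin{enumerate}
\item $\alpha$ is a shadow;
\item $\alpha$ misses some compressing disk of $\bd W-k$ in $W-k$;
\item $\alpha$ can be isotoped off $\bd D$.
\end{enumerate}
\end{lemma}

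\begin{proof}
The frontier of a neighbourhood of a cancelling disk is a compressing disk, so (1) implies (2). All arcs on a sphere with the same ends are isotopic, so (3) implies (1).

Assume (2), and isotope the compressing disk $E$, together with $\alpha$, to meet $D$ minimally. Let $D^+$ and $D^-$ be the copies of $D$ on the ball. If $E\cap D\neq\emptyset$, an outermost subdisk of $E$ meets $\bd W$ in an arc which runs from $D^+$, say, back to $D^+$. This arc does not separate the ends of $k$, so by minimality it separates them from $D^-$. Again by minimality, every arc of $\bd E$ which starts on $D^-$ then ends on $D^+$. So $\bd E$ meets $D^+$ more often than $D^-$, which is absurd. Thus $E$ lies in the ball, and it does not separate the ends of $k$. Either $\bd E$ is parallel to $\bd D$, or it bounds a disk in $\bd W-\bd D$ which contains the ends of $k$ and hence contains $\alpha$. In both cases (3) holds.
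\end{proof}

Let $\cB_i$ be the set of vertices of the shadows in $S_i$. Since $T\times I$ is a product, $\cB_0$ and $\cB_1$ also describe the shadows in any $S_r$ of the parts of $K$ below and above $S_r$. By Lemmas \ref{arcs} and \ref{shadow}, $\cB_0$ is the vertex set of a component of the preimage of a horizontal lattice line, and $\cB_1$ is the same for a vertical line. From now on \emph{we choose the lift $z$ so that these two lines are the coordinate axes}. Then $\cB_0$ and $\cB_1$ span subtrees of $\cT$ with no common edge. Every horizontal edge at a vertex of $\cB_0$ lies in the first subtree, and every vertical edge at a vertex of $\cB_1$ lies in the second.

Let $v_0,\dots,v_n$ be the shortest path in $\cT$ from $\cB_0$ to $\cB_1$; it is a single vertex if the two sets meet. If $n>0$, its first edge is not horizontal. A radial segment can leave the horizontal axis only at $O$, so $v_0$ lies over $O$. Likewise the last edge is not vertical and $v_n$ lies over $O$. So this path is a radial code, which we call the \emph{code of the decomposition}.

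\begin{proposition}\label{normal}
The code of $K(\omega)$ is $\omega$, and every decomposition with code $\omega$ is equivalent to that of $K(\omega)$. The decompositions of $K(\omega)$ and $K(\omega')$ are equivalent if and only if $\omega'=\pm\omega$.
\end{proposition}

\begin{proof}
For $K(\omega)$ the two short segments are shadows, and their vertices are the ends of a reduced path lying over $\omega$. By Definition \ref{code}(3), this path leaves $\cB_0$ along its first edge and enters $\cB_1$ along its last, so it is the shortest path between them.

Given a decomposition with code $\omega$, choose shadows with vertices $v_0$ and $v_n$. Shrink them to short segments by isotopies of $W_0$ and $W_1$, extended over collars. Now $\tilde z$ runs from a point near $v_0$ to a point near $v_n$. Since $\widetilde X$ is simply connected, $z$ is homotopic to the path which defines $K(\omega)$, through paths whose ends stay near $O$. This homotopy gives the equivalence.

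The map $u\mapsto -u$ on each level extends to an equivalence from $K(\omega)$ to $K(-\omega)$. Conversely, let $f$ be an equivalence from $K(\omega)$ to $K(\omega')$. The map $u\mapsto y(r)-u$ on each level extends to a self-equivalence of $K(\omega)$ which exchanges $x$ and $y$, so we may assume that $f$ fixes $x\in S_{1/2}$. On $S_{1/2}$ the map $f$ preserves the orientation and the slopes $\mu$ and $\lambda$, so it is isotopic to $u\mapsto\pm u$, fixing $x$. Its action on the vertices of arcs is therefore induced by a lift of a map $u\mapsto\pm u+Q$ of the plane, with $Q\in\Z^2$. Shadows go to shadows, so the axes are preserved and $Q=O$. The lift is then an automorphism of $\cT$ which preserves angles and takes one shortest path to the other.
\end{proof}

\section{Morse position for Seifert surfaces of $(1,1)$-knots}\label{sec3}

Fix a $(1,1)$-decomposition of $K$ whose code $v_0,\dots,v_n$ has length $n>0$. Seifert surfaces are connected and oriented. We say that a Seifert surface $F$ is in \emph{Morse position} if it is transverse to $S_0$ and $S_1$, the component of $F\cap W_i$ containing $K\cap W_i$ is a cancelling disk, and $h$ is a Morse function on $F\cap(T\times I)$ with interior critical points at distinct levels. Every Seifert surface can be isotoped to such a position, by making the $W_i$ thin and using general position (see \cite[Section 2]{RV}).

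A regular level $S_r$ meets $F$ in one arc $\alpha_r$ and some circles. These curves inherit orientations from $F$, and we arrange that the arc runs from $x$ to $y$. Call a critical point \emph{active} if it lies on the component of its level set which contains $x$ and $y$. An active point is a saddle. Because $F$ is oriented, it either splits a circle off the arc or absorbs a circle into the arc. We call this circle, taken in a level very near the saddle, the \emph{circle of the saddle}. The vertex $v(\alpha_r)$ can change only at active saddles.

\begin{lemma}\label{walk}
At an active saddle with circle $c$, the vertex $v(\alpha_r)$ stays fixed if $[c]=0$, and otherwise moves along an edge of $\cT$ parallel to $[c]$.
\end{lemma}

\begin{proof}
Let $C(r)\in\Z^2$ be the sum of the classes of the circles of $F\cap S_r$. At an active saddle, $C(r)$ and $P(\alpha_r)$ change by the same vector, by Lemma \ref{arcs}(3). At any other critical point neither changes. So $C(r)-P(\alpha_r)$ is constant. The circles in $S_0$ together bound a surface in $W_0$, and $\alpha_0$ is a shadow, so this constant is a multiple of $\mu$. Looking at $S_1$, it is also a multiple of $\lambda$. Hence
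\[ P(\alpha_r)=C(r)\quad\text{for every regular } r .\]
Suppose $[c]\neq0$, and let $S_r$ be the level which contains $c$. All essential circles of $F\cap S_r$ are parallel to $c$, so $P(\alpha_r)$ is a multiple of $[c]$. The segment given by Lemma \ref{arcs}(3) is therefore radial.
\end{proof}

\begin{lemma}\label{disks}
If $r$ is regular and $v(\alpha_r)\notin\cB_0\cup\cB_1$, then every circle of $F\cap S_r$ which bounds a disk in $F$ also bounds a disk in $S_r-K$.
\end{lemma}

\begin{proof}
Otherwise, take a circle $c$ for which this fails and whose disk $\Delta\subset F$ is innermost. The interior of $\Delta$ meets $S_r$ only in circles which bound disks in $S_r-K$. Surgery along these disks turns $\Delta$ into a compressing disk of $S_r-K$ with boundary $c$, lying on one side of $S_r$. As $c$ misses $\alpha_r$, Lemma \ref{shadow} shows that $\alpha_r$ is a shadow, a contradiction.
\end{proof}

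\begin{theorem}\label{lower}
Let $F$ be a Seifert surface in Morse position. For each $i=1,\dots,n$ some active saddle moves the arc from $v_{i-1}$ to $v_i$, and the circle of any such saddle does not bound a disk in $F$. Consequently $2g(F)\geq n$.
\end{theorem}

\begin{proof}
By Lemma \ref{walk}, $v(\alpha_r)$ traces a walk in the tree $\cT$ from $\cB_0$ to $\cB_1$. Such a walk crosses every edge of the shortest path in the forward direction. Take a saddle which moves $v_{i-1}$ to $v_i$. Let $S_-$ and $S_+$ be levels just below and just above it, one of which contains its circle $c$. The curve $c$ is essential in the torus and parallel to the edge.

Suppose that $c$ bounds a disk $\Delta\subset F$. The vertices $v_1,\dots,v_{n-1}$ are not in $\cB_0\cup\cB_1$. So by Lemma \ref{disks} either $i=1$ and $c\subset S_-$, or $i=n$ and $c\subset S_+$. Consider the first case. As $n\geq2$, Lemma \ref{disks} applies to $S_+$, and so $\Delta$ meets $S_+$ only in circles which are inessential in $S_+$. It follows that $c$ is null-homotopic in the solid torus below $S_+$. Then $c$ has slope $\mu$, whereas the first edge is not horizontal. In the second case the same argument gives $c$ the slope $\lambda$, whereas the last edge is not vertical. Thus $\Delta$ does not exist.

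Now let $m$ be the number of active saddles. Their circles cut off from $F$ a surface $G$, made of the two cancelling disks, the arcs $\alpha_r$, and neighbourhoods of the singular components through the active saddles. It is a disk with $m$ holes, so $\chi(G)=1-m$. At least $n$ of the $m$ circles bound no disk in $F$, so at most $m-n$ components of $F-G$ are disks. The other components have nonpositive Euler characteristic. Therefore
\[ 1-2g(F)=\chi(F)\leq(1-m)+(m-n)=1-n. \qedhere\]
\end{proof}

\section{Classification of genus $g$ $(1,1)$-knots}\label{sec4}

We now build a Seifert surface $F(\omega)$ for $K(\omega)$, level by level. Fix a small $d>0$, and let the circles along which $z$ turns be much smaller still. For a primitive vector $s$, let $\gamma_s$ be the closed geodesic through $x$ with direction $s$. While $z$ turns around the point $ks$, $k\geq0$, the level set consists of the short segment from $x$ to $y$ and $k$ fixed circles. These are parallel to $\gamma_s$, oriented by $s$, and lie on its left at distances $d,d/2,\dots,d/k$. At $O$ there are no circles, so the direction $s$ may change there.

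During an outward step, from $ks$ to $(k+1)s$, the point $y$ travels along $\gamma_s$ and we let the arc grow behind it, until $y$ is about to reach $x$. This long arc is isotopic, away from the $k$ circles, to an oriented band sum of the short segment from $x$ back to $y$ with the circle at distance $d/(k+1)$. We insert the saddle which undoes this band sum. For an inward step we use the same piece upside down. Finally we add the two cancelling disks.

The surface $F(\omega)$ is connected and oriented. It has $n$ saddles and no other critical points in $T\times I$, so $\chi(F(\omega))=1-n$ and its genus is $n/2$. Together with Proposition \ref{normal} and Theorem \ref{lower}, this proves the classification.

\begin{theorem}\label{main}
Let $g\geq0$. A knot in $S^3$ is a $(1,1)$-knot of genus $g$ if and only if it is $K(\omega)$ for a radial code $\omega$ of length $2g$. Moreover, $\omega\mapsto K(\omega)$ gives a bijection from the radial codes of length $2g$, up to sign, to the equivalence classes of $(1,1)$-decompositions of knots of genus $g$.
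\end{theorem}

Each time the code returns to $O$, the surface $F(\omega)$ meets a level in a single arc. So $K(\omega)$ is an iterated vertical banding, in the sense of \cite{EMR}, with one summand for each excursion from $O$. The summand for an excursion in the direction $s$ lies in a neighbourhood of $\gamma_s$.

Next we describe all the minimal genus Seifert surfaces.

\begin{definition}
Let a decomposition have code $v_0,\dots,v_n$, with $n>0$. A Seifert surface $F$ in Morse position is \emph{stepped} if:
\begin{enumerate}
\item besides the cancelling disk, each $F\cap W_i$ consists of boundary parallel annuli whose boundaries are essential in $S_i$;
\item there are exactly $n$ critical points in $T\times I$, and the $i$-th is a saddle which moves the arc from $v_{i-1}$ to $v_i$ by splitting off or absorbing an essential circle.
\end{enumerate}
\end{definition}

At most four moves are available at each step: a circle is split off or absorbed, on one side or the other. Indeed, read in the direction in which the circle is absorbed, the saddle is a band from the arc to one of the two boundary curves of the annulus that contains the arc. The complement of the arc in this annulus is a pair of pants. So the band is determined by the boundary curve and by the number of turns which it makes around the arc, and this number is fixed by the edge $v_{i-1}v_i$.

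\begin{theorem}\label{surfaces}
Fix any $(1,1)$-decomposition of a nontrivial knot $K$. A Seifert surface for $K$ has minimal genus if and only if it is isotopic to a stepped surface.
\end{theorem}

\begin{proof}
A stepped surface has Euler characteristic $1-n$, so it has minimal genus by Theorem \ref{main}. Conversely, let $F$ have genus $n/2$. If $K$ is a torus knot, then it is fibred, so $F$ is unique and is isotopic to the stepped surface $F(\omega)$. Otherwise we use \cite[Lemma 4.1]{RV}, which is also Lemma 1 of \cite{EMR}. It says that an essential Seifert surface of a $(1,1)$-knot other than a torus knot can be isotoped to Morse position so that it has exactly $1-\chi(F)$ critical points, all saddles, and so that the components of $F\cap W_i$ other than the cancelling disk are annuli which wind at least twice around $W_i$. Such annuli are boundary parallel. A minimal genus surface is essential, so $F$ has such a position, with $n$ saddles. By Theorem \ref{lower} each of the $n$ edges of the code is crossed by a saddle. So there are no other saddles, the edges are crossed in order, and $F$ is stepped.
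\end{proof}

In a stepped surface the slope of the circles can change only across a level which has no circles. Cutting at these levels writes the surface as a vertical banding of pieces, each with a single slope. This extends to all genera the decomposition into pieces in \cite[Section 4]{EMR}.

There are only two shapes of closed radial walk with four steps, so the knots of genus two can be listed explicitly.

\begin{corollary}
The genus two $(1,1)$-knots are exactly the knots with the following codes, where $P$ and $Q$ are primitive vectors and $k,l$ are nonzero integers.
\begin{enumerate}
\item Points $O,P,O,Q,O$, with $P\neq\pm\mu$ and $Q\neq\pm\lambda$, and angles $2k\pi,\theta,2l\pi$, where $\theta$ is any nonzero angle from $P$ to $Q$.
\item Points $O,P,2P,P,O$, with $P\neq\pm\mu,\pm\lambda$, and angles $a\pi,2k\pi,b\pi$, where $a$ and $b$ are odd.
\end{enumerate}
\end{corollary}

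\begin{example}
Let $p,q\geq2$ be coprime, and let $z$ run along the segment from $(p,0)$ to $(0,q)$, stopping just short of its ends. This gives a $(p,q)$-torus knot, up to mirror image. The segment and the axes bound a triangle. The code visits, in order of slope, the rays which contain interior lattice points of the triangle, going out to the last such point and back. Each interior lattice point is the end of exactly one outward step. So Theorem \ref{main} says that the genus is the number of these points, which is the familiar $\frac12(p-1)(q-1)$.
\end{example}

\section{Tunnel number one knots which are not $(1,1)$}\label{sec5}

This section is devoted to the following result.

\begin{theorem}\label{not11}
For every $g\geq2$ there are infinitely many tunnel number one knots of genus $g$ which admit no $(1,1)$-decomposition. They are hyperbolic, and can be chosen to have a common Seifert matrix.
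\end{theorem}

Write $\br(K)$ for the bridge number, $\sigma(K)$ for the signature, and $c_2(K)$ for the quadratic coefficient of the Conway polynomial. The obstruction comes from Theorem \ref{main}.

\begin{lemma}\label{bounded}
Fix $g\geq1$ and $c\in\Z$. The $(1,1)$-knots $K$ of genus $g$ with $|\sigma(K)|=2g$ and $c_2(K)=c$ have bounded bridge number.
\end{lemma}

\begin{proof}
Write $K=K(\omega)$, and let $V$ be the Seifert form of $F=F(\omega)$. This surface has genus $g$, so $V+V^T$ is definite.

Each of the $g$ outward steps creates a circle, which sweeps out a vertical annulus in $F$ until it is absorbed. Take cores $a_1,\dots,a_g$ of these annuli, in distinct levels. Their complement in $F$ is connected, so they are independent in homology. Let $a_j$ have class $(p_j,q_j)$ in $T$. Two curves of class $(p,q)$, in the same level or in different levels, have linking number $\varepsilon pq$, where $\varepsilon=\pm1$ depends only on our orientations. Hence $V(a_j,a_j)=\varepsilon p_jq_j$. If $a_i$ and $a_j$ had the same slope for some $i\neq j$, then after orienting them alike we would get $V(a_i-a_j,a_i-a_j)=0$, contrary to definiteness. So the outward steps have distinct slopes, and the points of $\omega$ are
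\[ O,\ s_1,\ O,\ s_2,\ O,\ \dots,\ s_g,\ O,\qquad s_j=(p_j,q_j).\]

Cut $F$ at levels where $z$ is near $O$. The $j$-th piece is a once punctured torus. It lies in a solid torus $U_j$, the product of an annular neighbourhood of $\gamma_{s_j}$ with an interval, and $a_j$ is a core of $U_j$. Choose a curve $b_j$ in this piece which meets $a_j$ once. After twisting along $a_j$, we may assume that $b_j$ is null-homotopic in $U_j$. Then $b_j$ has linking number zero with every curve outside $U_j$. This applies to $a_i$ and $b_i$ for $i\neq j$. It also applies to the push-off of $a_j$ away from $\gamma_{s_j}$, which slides out of $U_j$ within its level without meeting $F$. In the basis $a_1,\dots,a_g,b_1,\dots,b_g$ we therefore have
\[ V=\begin{pmatrix}A&D\\ D'&B\end{pmatrix},\]
where $A$ is symmetric, $B$, $D$, $D'$ are diagonal, and for each $j$ one of $D_{jj}$, $D'_{jj}$ is $0$ and the other is $\pm1$. Put $\xi=t^{1/2}-t^{-1/2}$. The matrix $t^{1/2}V-t^{-1/2}V^T$ has diagonal blocks $\xi A$ and $\xi B$, and its other two blocks are diagonal matrices with product $-I$. So the Conway polynomial is $\det(I+\xi^2AB)$, and
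\[ c=\sum_{j=1}^g A_{jj}B_{jj}.\]
By definiteness, $A_{jj}=\varepsilon p_jq_j$ and $B_{jj}$ are nonzero integers of the same sign. Thus $p_jq_j\neq0$ and $\sum_j|p_jq_j|\leq c$. This leaves finitely many possibilities for the points of $\omega$.

Two codes with the same points have angles which differ by multiples of $2\pi$. Their knots differ by full twists on $2g-1$ pairs of parallel strands, contained in disjoint balls. Draw one of the knots in $\R^3$ so that these pairs are vertical. The twists then add no local maxima, so the bridge number is bounded over all choices of the angles.
\end{proof}

We recall what we need from Cho and McCullough \cite{CM1,CM2}. Let $H\subset S^3$ be an unknotted handlebody of genus two. By a disk we now mean an isotopy class of nonseparating compressing disks of $H$. Cutting $H$ along a disk $\tau$ leaves a solid torus, whose core $K_\tau$ has tunnel number at most one. The disk is \emph{primitive} if $K_\tau$ is trivial. The pairs and triples of disjoint disks are the vertices of a tree $\cD$, with edges given by inclusion. The vertices which contain a given disk span a subtree. The vertices made of primitive disks span a subtree $\cD_0$, and every primitive disk occurs in one of them. If $\tau$ is not primitive, the vertex containing $\tau$ which is closest to $\cD_0$ is a triple $\{\delta,\delta',\tau\}$, called its \emph{principal vertex}. In this situation \cite[Lemma 4.2]{CM2}, a consequence of the levelling theorem of Goda, Scharlemann and Thompson \cite{GST}, gives
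\begin{equation}\label{bridge}
\br(K_\tau)\geq\br(K_\delta)+\br(K_{\delta'})-1 .
\end{equation}
Note that \eqref{bridge} holds for any triple $\{\delta,\delta',\tau\}$ outside $\cD_0$ whose path to $\cD_0$ begins with the pair $\{\delta,\delta'\}$. Indeed, the subtree of $\tau$ does not contain that pair. So it misses $\cD_0$, and the triple is the principal vertex of $\tau$.

Fix $g\geq2$. Let $J$ be the $(2,2g-1)$-torus knot, and let $R$ be its usual Seifert surface of genus $g-1$, made of two disks and $2g-1$ bands. The symmetrized Seifert form of $R$ is definite, and we take the mirror image for which it is positive. The cocore of a band is an unknotting tunnel for $J$. Pushing it off $R$, we obtain an unknotted handlebody $H$, formed by a tubular neighbourhood $N$ of $J$ and a 1-handle disjoint from $R$. Let $\rho$ be the cocore of the handle, so that $K_\rho=J$.

Extend the core of the handle to an arc $\beta_0$ with ends on $J$, which meets $R$ only at its ends and leaves $J$ in the direction opposite to $R$. The graph $J\cup\beta_0$ is a spine of $H$. Its edges are dual to $\rho$ and to two meridian disks $\delta_0$, $\delta_1$ of $N$, which separate the feet of the handle.

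Choose a longitude of $\bd N$ which passes through one foot and misses both $R$ and the other foot. Sliding the first foot once around this longitude defines a homeomorphism $\phi$ of $H$, which is the identity on the handle and near $R\cap H$. The moving foot drags one of $\delta_0$, $\delta_1$ onto the other, and we label them so that $\phi(\delta_0)=\delta_1$. For $j\geq0$ put
\[ \delta_j=\phi^j(\delta_0),\qquad \beta_j=\phi^j(\beta_0).\]
Then $J\cup\beta_j$ is a spine of $H$ with dual disks $\rho,\delta_j,\delta_{j+1}$, and $\beta_j$ meets $R$ only at its ends.

Attach a thin band to $R$ along $\beta_j$, so that the result is orientable. Then plumb a Hopf band along the cocore of this band, inside a small ball. Call the resulting surface $R_j$. It has genus $g$ and its boundary is a knot $K_j\subset H$. The number of full twists in the band and the sign of the Hopf band are chosen in the next lemma.

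\begin{lemma}\label{matrix}
The surfaces $R_j$ can be chosen to have a common Seifert matrix $V$, with $V+V^T$ positive definite. In particular $K_j$ has genus $g$, $|\sigma(K_j)|=2g$, and $c_2(K_j)$ does not depend on $j$.
\end{lemma}

\begin{proof}
Take curves $e_1,\dots,e_{2g-2}$ in $R-H$ which form a basis of the homology of $R$. Let $f_j$ be the union of $\beta_j$ and a fixed subarc of $J$, and let $e$ be the core of the Hopf band. These curves form a basis for the homology of $R_j$. In the homology of $H$ we have $[f_j]=[f_0]\pm j[J]$, and $e_i$ has linking number zero with $J$. So
\[ V(e_i,f_j)=V(f_j,e_i)=u_i \]
does not depend on $j$. By twisting the band we can make $V(f_j,f_j)$ equal to any prescribed integer $M$. We choose the Hopf band, and the side on which it is plumbed, so that $V(e,e)=1$, $V(f_j,e)=1$ and $V(e,f_j)=0$. The curve $e$ does not link the $e_i$. So $V$ is independent of $j$, and
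\[ V+V^T=\begin{pmatrix}Q&2u&0\\ 2u^T&2M&1\\ 0&1&2\end{pmatrix},\]
where $Q$ is the positive definite form of $R$. This matrix is positive definite when $M$ is large. The genus of $K_j$ is then $g$, since $|\sigma(K_j)|\leq 2g(K_j)$.
\end{proof}

\begin{lemma}\label{unbounded}
The knots $K_j$ have tunnel number one, and $\br(K_j)\to\infty$.
\end{lemma}

\begin{proof}
Cutting $H$ along $\delta_j$ and $\delta_{j+1}$ leaves a ball, which is a regular neighbourhood of $\beta_j$. The knot $K_j$ crosses each of the two disks once. In the ball, the band replaces the two arcs of $J$ by two arcs twisting around $\beta_j$, and the plumbing inserts a clasp between them. So $K_j$ meets the ball in a rational tangle. Let $\tau_j$ be the disk which separates its two strings. Since $K_j$ is connected, $\tau_j$ is nonseparating in $H$ and $K_j=K_{\tau_j}$. Thus $K_j$ has tunnel number one. Also $\tau_j\neq\rho$, because $K_j$ and $J$ have different genera.

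In the homology of $\bd H$ we have $[\bd\delta_j]=[\bd\delta_0]\pm j[\bd\rho]$, so the disks $\delta_j$ are distinct. Hence
\[ \{\rho,\delta_0\},\quad \{\rho,\delta_0,\delta_1\},\quad \{\rho,\delta_1\},\quad \{\rho,\delta_1,\delta_2\},\quad\dots \]
is an embedded ray in $\cD$. It misses $\cD_0$, because $J$ is nontrivial. In a tree, a ray which misses a subtree eventually moves directly away from it. So for all large $j$ the path from $\{\rho,\delta_j,\delta_{j+1}\}$ to $\cD_0$ begins with $\{\rho,\delta_j\}$. As $\br(J)=2$, inequality \eqref{bridge} gives
\[ \br(K_{\delta_{j+1}})\geq\br(K_{\delta_j})+1 ,\]
and so $\br(K_{\delta_j})\to\infty$. For the same $j$, the path from $\{\delta_j,\delta_{j+1},\tau_j\}$ to $\cD_0$ passes first through $\{\delta_j,\delta_{j+1}\}$ and then through $\{\rho,\delta_j,\delta_{j+1}\}$. A second application of \eqref{bridge} gives $\br(K_j)\geq\br(K_{\delta_j})$.
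\end{proof}

\begin{proof}[Proof of Theorem \ref{not11}]
By Lemmas \ref{bounded} and \ref{matrix}, those $K_j$ which are $(1,1)$-knots have bounded bridge number. By Lemma \ref{unbounded}, for all large $j$ the knot $K_j$ is therefore a tunnel number one knot of genus $g$ with no $(1,1)$-decomposition, and infinitely many knot types occur. Torus knots and tunnel number one satellite knots are $(1,1)$-knots \cite{MS,Eu}, so these knots are hyperbolic.
\end{proof}

\end{document}
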